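# Exact Level-Spacing Distributions of Quasiperiodic Tight-Binding Models in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fixed quasiperiodic Hamiltonian on a planar tiling can have exactly the level statistics of the Gaussian orthogonal ensemble (GOE). Arbitrarily close in norm to the nearest-neighbor model on the octagonal tiling, we construct a Hamiltonian of finite range whose level-spacing distribution tends to the exact GOE law, whatever the shape and position of the patch. Every other law of positive spacings with mean one occurs in the same way, so no such law is stable under small perturbations. Universality holds once a weak quasiperiodic hopping tail is added, decaying as $r^{-2}$ up to logarithms. A single tail gives GOE statistics for all models defined by local rules and all nonzero couplings, and its symmetrization does so in every irreducible sector. The unperturbed nearest-neighbor model remains open.

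---

Random matrix theory describes the spectral fluctuations of many complex quantum systems [1]. Its best-known prediction for real Hamiltonians is the level-spacing distribution (LSD) $P_{\rm GOE}(s)$ of Gaudin and Mehta, which the Wigner surmise approximates.

For disordered systems, parts of this picture are theorems. Localized states of the Anderson model have Poisson statistics [2]. A small Gaussian component produces GOE statistics if the initial density of states is regular enough [3]. Recent work treats delocalization for power-law band matrices and universality for weakly disordered finite samples [4]. These results concern ensembles with independent random entries.

A quasicrystal has no such independence, since each of its finite patterns recurs throughout the sample [5]. For the tight-binding model on the octagonal (Ammann–Beenker) tiling, an early study suggested a log-normal LSD [6]. Zhong, Grimm, Römer, and Schreiber [7] then found numerically that the unfolded LSD is $P_{\rm GOE}(s)$, both for asymmetric patches of several shapes and for each irreducible sector of symmetric ones. Later calculations varied the unfolding [8] or avoided it by using ratios of spacings [9], with the same outcome. To our knowledge, GOE statistics have not been proved for any fixed Hamiltonian on a planar quasiperiodic tiling, and their stability has not been decided.

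In this Letter, we prove that such Hamiltonians exist and are dense among all quasiperiodic ones, even if the hopping is required to have finite range. The same is true for any other spacing law. We then show that a weak long-range tail selects the GOE for all local models at once, in each symmetry sector. The results cover the joint law of any number of consecutive spacings.

Let $\xi=e^{i\pi/4}$, and let $x\mapsto x^*$ be the automorphism of $\mathbb Z[\xi]$ with $\xi^*=-\xi$. The vertex set $\Lambda$ of the octagonal tiling consists of those $x$ for which $x^*$ lies in the centered regular octagon of unit edge [5]. The *$r$-environment* of a vertex is the part of the tiling within distance $r$ of it, up to translation. The tiling has no periods, and every disc of radius $Cr$ contains every $r$-environment, $r\ge1$ [10]. In particular, there are $O(r^2)$ such environments.

A function on $\Lambda$ is *local* if it depends only on the $r$-environment for some $r$. An operator is *local* if it has finite range and, for each $u$, its matrix element between $x$ and $x+u$ is a local function of $x$. Norm limits of local operators are called *quasiperiodic*. They form the usual algebra of observables of the tiling [11], which is closed under continuous functions of symmetric operators. All operators below are real, and Hamiltonians are symmetric. The model of Ref. [7] is the local Hamiltonian $H_0=\sum_{\langle x,y\rangle}|x\rangle\langle y|$.

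For a patch $P\subset\Lambda$ of $N$ vertices, let $\partial P$ be the set of its vertices with a neighbor outside $P$. A sequence of patches with $N\to\infty$ is *admissible* if eventually
$$\operatorname{diam}P\le N,\qquad |\partial P|\le N/\log N .$$
It is *regular* if both quantities are $O(\sqrt N)$. Growing octagons, squares, discs, and Sinai billiards are regular, wherever they are placed.

We restrict the Hamiltonian to $P$ with free boundary conditions, and denote its levels by $E_1\le\dots\le E_N$ and its spacings by $g_i=E_{i+1}-E_i$. A *spacing process* is a stationary ergodic sequence $(s_i)$ of positive random variables with mean one. We say that the spectra *follow* it if
$$\langle f\rangle:=\frac1N\sum_{i=1}^{N-p}f(g_i,\dots,g_{i+p-1})\ \longrightarrow\ \bar f:=\mathbb E f(s_1,\dots,s_p)\tag{1}$$
for every $p$ and every continuous $f$ on the simplex $\{v\ge0:\sum v_j=1\}$. Here $f$ is extended by $f(cv)=f(v)$ for $c>0$ and $f(0)=0$.

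For $p=2$, Eq. (1) gives the ratio statistics of Ref. [9]. It also gives the LSD. Unfold each spacing by dividing it by the mean of the $p$ spacings around it, and let $I_{P,p}(s)$ be the fraction of unfolded spacings above $s$. Then (1) and the ergodic theorem yield
$$\lim_{p\to\infty}\limsup_{N\to\infty}\big|I_{P,p}(s)-\operatorname{Prob}(s_1>s)\big|=0\tag{2}$$
at every continuity point.

The *GOE process* is the sequence of spacings of the bulk limit of the GOE at unit density, counted from a level. It is ergodic because the cluster functions decay [1], and for it the limit in (2) is the exact $I_{\rm GOE}(s)=\int_s^\infty P_{\rm GOE}$. Any law on $(0,\infty)$ with mean one belongs to some spacing process, for instance an independent one.

**Theorem 1.** *Let $H$ be a quasiperiodic Hamiltonian, such as $H_0$. For every $\varepsilon>0$ and every spacing process, there is a quasiperiodic Hamiltonian $H'$ of finite range with $\|H'-H\|<\varepsilon$ whose spectra follow that process along every admissible sequence of patches.*

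**Theorem 2.** *There is a quasiperiodic Hamiltonian $W$ with*
$$|W_{xy}|\le C\,\frac{\log^7(2+|x-y|)}{(1+|x-y|)^2}$$
*such that, for every local Hamiltonian $H$ and every $\varepsilon\ne0$, the spectra of $H+\varepsilon W$ follow the GOE process along every regular sequence of patches. Let $\overline W$ be the average of $W$ over the symmetry group $D_8$. If $H$ and the patches are $D_8$-symmetric, the same holds for each of the seven irreducible subspectra of $H+\varepsilon\overline W$.*

Let us begin with three tools. It is convenient to allow *orbital sets*, which attach a local number of labeled orbitals to each vertex. Local and quasiperiodic operators between their $\ell^2$ spaces are defined as before. A choice that involves only a bounded neighborhood is always made locally, by making it once for each environment.

(a) *Colorings.* Color each vertex by its $CR$-environment, with $C$ large. This uses $O(R^2)$ colors, and distinct vertices of equal color are more than $R$ apart. Otherwise their difference would be a period of a disc containing all $2R$-environments, and hence a period of the tiling.

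(b) *Cells.* Go through these colors in turn, and select each vertex that is farther than $R$ from all vertices selected so far. The Voronoi cells of the selected set partition $\Lambda$ locally. They are convex, contain a disc of radius $R/2$, and have diameter $O(R)$.

(c) *Rotations.* If $K=-K^T$ is quasiperiodic, then $e^K$ is a norm limit of local orthogonal operators. Indeed, we may take $K$ local, of range $r$. Use (a) with $R=2r$, and split $K$ into finitely many terms according to the unordered pair of colors of the two vertices. Each term is block diagonal, with blocks on at most two vertices, so its exponential is local. The Lie–Trotter formula gives the claim.

The first lemma shows that a band of a real planar Hamiltonian has a localized basis after auxiliary orbitals are added.

**Lemma 1.** *For every quasiperiodic orthogonal projection $\Pi$ on $\ell^2(\Lambda)$, there are orbital sets $X,Y$ and a quasiperiodic isometry from $\ell^2(Y)$ onto $\operatorname{Ran}\Pi\oplus\ell^2(X)$.*

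*Proof.* For $x=\sum_{j=0}^3n_j\xi^j$, put $z(x)=n_0+in_2\in\mathbb Z^2$. This map is additive, and $2z(x)=x+x^*$ stays within a bounded distance of $x$. Its fibers in $\Lambda$ therefore have bounded size. Ordering them lexicographically identifies $\Lambda$ with a subset of $\mathbb Z^2\times\{1,\dots,n\}$.

A local function now gives $n$ functions on $\mathbb Z^2$, set to zero where there is no vertex. Let $\mathcal C$ be the closed real unital algebra generated by all these functions and their translates. Then $\Pi$ is a matrix over the crossed product $\mathcal C\rtimes\mathbb Z^2$, the closed algebra generated by $\mathcal C$ and the shifts.

Conversely, attach each point of $\mathbb Z^2$ to the first vertex of the nearest nonempty fiber, breaking ties lexicographically. The fiber over $z(x)+u$ can be read off from an environment of $x$. Hence matrices over $\mathcal C\rtimes\mathbb Z^2$ become quasiperiodic operators, and diagonal projections over $\mathcal C$ become orbital sets.

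For a real $C^*$-algebra $\mathcal B$ with an automorphism, the Pimsner–Voiculescu sequence [12]
$$KO_q(\mathcal B)\to KO_q(\mathcal B\rtimes\mathbb Z)\to KO_{q-1}(\mathcal B)$$
is exact. The algebra $\mathcal C$ is an inductive limit of algebras $\mathbb R^k$, so $KO_{-1}(\mathcal C)=KO_{-2}(\mathcal C)=0$ and $KO_0(\mathcal C)$ is generated by indicator functions. It follows that $KO_{-1}(\mathcal C\rtimes\mathbb Z)=0$. Two further applications show that $KO_0(\mathcal C)\to KO_0(\mathcal C\rtimes\mathbb Z^2)$ is onto.

Thus $[\Pi]=[1_Y]-[1_X]$ for diagonal projections $1_X,1_Y$. After an identity matrix is added to both, $\Pi\oplus1_X$ and $1_Y$ are related by a partial isometry over the crossed product. ∎

The model $H_0$ has strictly confined eigenstates at $E=0$, which are discarded in numerical work [7,9]. We show next that a small local perturbation confines *all* states. Approximation by operators with finite spectrum is known for complex tiling algebras [13], and so are exponentially localized bases for bands of Chern number zero [14]. We need a real basis with bounded supports. The use of auxiliary summands follows an idea from the theory of almost commuting matrices [15].

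**Lemma 2.** *For every quasiperiodic Hamiltonian $H$ and $\varepsilon>0$, there is a Hamiltonian*
$$H_1=\sum_\alpha e^{(0)}_\alpha|w_\alpha\rangle\langle w_\alpha|,\qquad\|H-H_1\|\le5\varepsilon,$$
*where $\alpha$ runs over an orbital set, $e^{(0)}$ is local, and the $w_\alpha$ are the columns of a local orthogonal operator onto $\ell^2(\Lambda)$.*

*Proof.* At the cost of $\varepsilon$, take $H$ local. We first diagonalize it with the help of auxiliary orbitals, and then remove them.

Let $\omega_1<\dots<\omega_J$ be the minima and maxima of the nonempty sets $\operatorname{spec}H\cap[j\varepsilon,(j+1)\varepsilon]$. Divide this list into groups wherever a difference exceeds $\varepsilon$. The intervals spanned by the groups are disjoint and cover the spectrum.

Let $\mathcal R_j(\vartheta)$ rotate the coordinates $0$ and $j$ of $\mathbb R^{J+1}$. For $h\in[\omega_k,\omega_{k+1}]$ in a group starting at $\omega_a$, set
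$$O(h)=\mathcal R_{k+1}\Big(\frac\pi2\,\frac{h-\omega_k}{\omega_{k+1}-\omega_k}\Big)\,\mathcal R_k\Big(\frac\pi2\Big)\cdots\mathcal R_{a+1}\Big(\frac\pi2\Big),$$
with $O(\omega_a)=1$. This function is continuous on the spectrum, and
$$\big\|\operatorname{diag}(h,\omega_1,\dots,\omega_J)-O(h)\operatorname{diag}(\omega_a,\omega_1,\dots,\omega_J)\,O(h)^T\big\|\le\varepsilon .$$
Indeed, the quarter turns put $\omega_{j-1}$ in position $j$ for $a<j\le k$, and $\omega_k$ in position $0$. In the plane $(0,k+1)$, both matrices have their spectrum in $[\omega_k,\omega_{k+1}]$.

Now substitute $H$ for $h$. The entry $\omega_a$ becomes $\sum_a\omega_a\Pi_a$, where the $\Pi_a$ are the spectral projections of the groups. They are quasiperiodic, so Lemma 1 applies to each, and we give its new orbitals the energy $\omega_a$. We obtain orbital sets $X,Y$, local diagonal operators $V_X,V_Y$ with values among the $\omega_j$, and a quasiperiodic orthogonal $U:\ell^2(Y)\to\ell^2(\Lambda\sqcup X)$ with $\|H\oplus V_X-UV_YU^T\|\le\varepsilon$.

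Replace $U$ by $U\oplus U^T$, giving the added summands the constant energy $\omega_1$. Up to a signed exchange of summands, this operator is
$$K=\begin{pmatrix}0&U\\-U^T&0\end{pmatrix}=e^{\pi K/2}.$$
By (c), after renaming $X$ and $Y$, we may thus assume that $U$ is *local*, of some range $r$, and that
$$\|H\oplus V_X-UV_YU^T\|\le2\varepsilon.\tag{3}$$

To remove $X$, take the cells of (b) with $R$ large. Call a vertex, or an orbital at it, *deep* if it is farther than $r$ from all other cells. Let $X_\partial$ consist of the orbitals of $X$ that are not deep. There are $O(R)$ of these per cell.

Each $\omega_j$ lies in the spectrum, so some finitely supported unit vector $\psi$ satisfies $\|(H-\omega_j)\psi\|\le\varepsilon$. By repetitivity, every disc of a fixed radius contains the supports of such a $\psi$ and of $H\psi$. A cell contains at least $cR^2$ disjoint deep discs of that radius. We can therefore give each $\alpha\in X_\partial$ its own disc in the same cell, with a vector $\psi_\alpha$ for the energy $V_X(\alpha)$. The local isometry $\Psi:|\alpha\rangle\mapsto\psi_\alpha$ satisfies $\|H\Psi-\Psi V_X\|\le\varepsilon$, because the discs are disjoint.

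Put $Q=\Psi\Psi^T$, and define a local isometry from $\ell^2(\Lambda)$ to $\ell^2(\Lambda\sqcup X)$ by $T\phi=(1-Q)\phi\oplus\Psi^T\phi$. Then
$$H-T^T(H\oplus V_X)T=QH(1-Q)+(H\Psi-\Psi V_X)\Psi^T,$$
and each term on the right has norm at most $\varepsilon$. By (3), $H_1=T^TUV_YU^TT$ is within $4\varepsilon$ of $H$.

The orthogonal complement of $\operatorname{Ran}T$ is $\bigoplus_BS_B$, where $S_B$ is spanned by the $\psi_\alpha$ and the deep orbitals of $X$ in the cell $B$. Since $U$ has range $r$, we have $S_B\subset Z_B:=U\ell^2(Y\cap B)$. Hence
$$\ell^2(\Lambda)=\bigoplus_BT^T(Z_B\ominus S_B).$$
The $Z_B$ are mutually orthogonal and invariant under $UV_YU^T$, so $H_1$ is block diagonal in this decomposition. Each block is supported within a bounded distance of its cell and is determined by an environment of it. Diagonalize the blocks locally, and attach the eigenvectors to the centers of the cells. ∎

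We can now change the energies without changing the states or the range. Prescribing the levels of localized states is familiar from inverse constructions for almost periodic operators [16]. The difficulty here is that every arrangement of levels recurs almost exactly in a large enough patch, and its copies spoil the statistics. We arrange that, at each size, this affects only a vanishing fraction of the states.

*Proof of Theorem 1.* Start from Lemma 2, and let each $w_\alpha$ be supported within distance $r\ge1$ of its vertex. Fix a realization of the spacing process for which the ergodic averages of all $f$ converge to $\bar f$. Put $t_i=s_1+\dots+s_i$.

We construct local energy functions $e^{(n)}$. The level sets of $e^{(n)}$ are called *classes* and are kept in a first-in, first-out queue. Each class is locally partitioned into finite, numbered *runs*. For $n=0$, the runs are single orbitals. Let $\rho_n\ge r$ bound the diameters of all runs created up to step $n$. Let $\gamma_n$ be the smallest difference between distinct values of $e^{(n)}$, or $1$ if there is only one value.

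At step $n\ge1$, choose $R_n>R_{n-1}$, starting from $R_0=r$, with
$$\log R_n\ge n\rho_{n-1}^2.\tag{4}$$
Remove the first class $X_n$ from the queue. By (a), we can color its runs locally with finitely many positive integers so that runs of equal color are more than $3R_n$ apart. Let $M$ be the largest number of members of a run of $X_n$. For the $i$th member $\alpha$ of a run of color $c$, set
$$e^{(n)}_\alpha=e^{(n-1)}_\alpha+\eta_n\Big(c+\frac{t_i}{2t_M}\Big).\tag{5}$$
Outside $X_n$ nothing changes. We take $\eta_n>0$ so small that the change is at most $2^{-n-2}\min(\varepsilon,\gamma_0,\dots,\gamma_{n-1})$.

The class $X_n$ splits into finitely many new classes, labeled by $(c,i)$, which join the queue. Each is a nonempty local set, and so meets every sufficiently large disc. Intersecting it with large cells from (b) divides it into runs of at least $n$ members. This completes the step.

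The limit $e=\lim e^{(n)}$ satisfies
$$\sup_\alpha|e_\alpha-e^{(k)}_\alpha|\le2^{-k-2}\min(\varepsilon,\gamma_k).\tag{6}$$
Thus $H'=\sum_\alpha e_\alpha|w_\alpha\rangle\langle w_\alpha|$ is quasiperiodic, has range at most $2r$, and satisfies $\|H'-H\|<6\varepsilon$. This suffices, since $\varepsilon$ is arbitrary.

Consider an admissible patch with $R_n<N\le R_{n+1}$. Graph distance and Euclidean distance are comparable, so at most $C\rho^2|\partial P|$ vertices or orbitals lie within distance $\rho\ge1$ of both $P$ and its complement. Let $X_P$ be the set of $\alpha$ with $w_\alpha$ supported in $P$. These $w_\alpha$ are exact eigenstates of the patch. Their span contains $|x\rangle$ whenever $x$ is farther than $2r$ from the complement, so $|X_P|=N-o(N)$.

Look at the queue just before step $n$. Its oldest class $X_n$ was created at some step $b(n)$, and $b(n)\to\infty$ because each step creates finitely many classes. We discard two sets of orbitals.

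* The members of $X_n$ are more than $3R_{b(n)}$ apart. For fixed $\rho$ and large $n$, their discs of radius $\rho$ are disjoint, so $|X_n\cap X_P|\le CN/\rho^2+C\rho^2|\partial P|$. Hence they number $o(N)$.
* The orbitals of $X_P$ whose run is not contained in $X_P$ number at most $C\rho_{n-1}^2N/\log N$. By (4), this is at most $CN/n$.

What remains consists of complete runs, each with at least $b(n)$ members. The class of such a run is treated at a step $k\ge n+1$. The diameter of $X_P$ is at most $N+2r\le3R_k$, so no other run of that class and color meets $X_P$. By (5) and (6), the levels of the run are therefore consecutive among the levels of $X_P$. Their spacings are proportional to $s_2,s_3,\dots$, with relative errors at most $2^{-n}$.

Since $b(n)\to\infty$ and $f$ is uniformly continuous on the simplex, the average of $f$ over each remaining run tends to $\bar f$ uniformly. The ends of the runs affect $O(pN/b(n))$ terms of (1). Each of the $o(N)$ other levels affects $O(p)$ terms. This proves (1). ∎

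In Theorem 1 the spacing law is put in by construction. In Theorem 2 nothing is tuned to $H$, and the GOE law arises from level repulsion. Let $G$ be an $N\times N$ GOE matrix with density proportional to $e^{-\operatorname{tr}G^2/4}$. The results of Ref. [3] on $A+\sigma G$ require regularity of the density of states of $A$, which is unknown here. We also need a failure probability small enough to treat all patches at once.

**Lemma 3.** *Fix a smooth $f$ on the simplex and $0<\delta<1/10$. Let $N$ be large, $L=\log N$, $A=A^T$ with $\|A\|\le L$, and $L^5/N\le\sigma\le N^{-1/2}$. With probability at least $1-e^{-N^{3/4}}$, every symmetric matrix within $N^{-5}$ of $A+\sigma G$ satisfies $|\langle f\rangle-\bar f|\le C_f\delta$. Here $\bar f$ refers to the GOE process, and $C_f$ depends only on $f$.*

The proof couples two Dyson Brownian motions, as in Ref. [17]. It combines monotonicity of the spacings (compare Ref. [18]) with an $\ell^1$ argument modeled on Liggett's coupling of exclusion processes [19].

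*Proof.* Divide the spacings into $n\simeq N/m$ blocks of $m=\lceil L^2\rceil$ consecutive indices. We keep only the blocks inside $[\delta N,(1-\delta)N]$. Constants other than $C_f$ may depend on $\delta$.

Choose $\kappa\in(0,1)$ with $\operatorname{Prob}(s_1<4\kappa)<\delta/2$, and put $\theta=\delta\kappa$. Let $\mathcal G$ be the set of vectors in the simplex of $\mathbb R^m$ with two properties: the average of $f$ over windows of $p$ consecutive entries is within $\delta$ of $\bar f$, and at most $\delta m$ entries are below $\kappa/m$. For a block $b$, let
$$\ell_b=\sum_{i\in b}g_i,\qquad\zeta_b=\operatorname{dist}_{\ell^1}\big((g_i/\ell_b)_{i\in b},\mathcal G\big).$$
For windows $v,v'$ we have $|f(v')-f(v)|\le C_f\|v'-v\|_1/\|v\|_1$. Hence $\zeta_b\le12\theta$ implies that the block average of $f$ is within $C_f\delta$ of $\bar f$. It suffices to show that all but $o(n)$ of the retained blocks satisfy
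$$\ell_b\ge N^{-4},\qquad\zeta_b\le11\theta,\tag{7}$$
since a perturbation of norm $N^{-5}$ then changes $\zeta_b$ by $O(m/N)$.

*Reference spectra.* Let $\mu_i$ be the levels of $\tau G$, with spacings $h_i$ and block lengths $\ell'_b$. Let $\Delta_b\asymp\tau/\sqrt N$ be the mean spacing at $b$ given by the semicircle law. By Theorem 2.2 of Ref. [20], the law of $p$ consecutive rescaled spacings is asymptotically independent of the index, uniformly in the bulk. It therefore converges to the classical index-averaged limit $(s_1,\dots,s_p)$.

The law of the ordered $\mu_i$ is log-concave. The Hessian form of minus its logarithm, at a vector $u$, is at least $\sum_i(u_{i+1}-u_i)^2/h_i^2$. The Brascamp–Lieb inequality [21] thus gives
$$\operatorname{Var}F(h)\le\mathbb E\sum_ih_i^2\,(\partial F/\partial h_i)^2 .$$
The variables $h_i/\Delta_b$ are log-concave and tight, so they have bounded moments and means tending to one.

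Apply the variance bound to the block averages of $f$, of $h_i/\Delta_b$, and of a smooth cutoff of $h_i/\Delta_b$ that falls from $1$ to $0$ on $[2\kappa,3\kappa]$. Each variance is $O(1/m)$. So, with probability $1-O(1/m)$,
$$(h_i/\ell'_b)_{i\in b}\in\mathcal G,\qquad\big|\ell'_b/(m\Delta_b)-1\big|\le\theta.\tag{8}$$

*Coupling.* In this step and the next, $A$ and $\sigma$ are arbitrary. The ordered levels $\lambda_i$ of $A+\sigma G$ have density proportional to
$$\prod_{i<j}(\lambda_j-\lambda_i)\,e^{-|\lambda|^2/4\sigma^2+\Phi(\lambda)},\qquad\Phi(\lambda)=\log\int_{O(N)}e^{\operatorname{tr}(AO\operatorname{diag}(\lambda)O^T)/2\sigma^2}dO .$$
The function $\Phi$ is symmetric and convex, so $\partial_{i+1}\Phi\ge\partial_i\Phi$. Run the stationary diffusions
$$d\lambda_i=\sqrt2\,dB_i+\Big[\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}-\frac{\lambda_i}{2\sigma^2}+\partial_i\Phi\Big]dt,$$
$$d\mu_i=\sqrt2\,dB_i+\Big[\sum_{j\ne i}\frac1{\mu_i-\mu_j}-\frac{\mu_i}{2\tau^2}\Big]dt$$
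with the same Brownian motions. Dyson Brownian motion has no collisions [22]. By Girsanov's theorem, this survives the bounded smooth drift $\nabla\Phi$.

The noise cancels in $u_i=\mu_i-\lambda_i$. The repulsion contributes $\sum_{j\ne i}c_{ij}(u_j-u_i)$ to $\dot u_i$, where $c_{ij}=[(\lambda_i-\lambda_j)(\mu_i-\mu_j)]^{-1}$. For $d_i=h_i-g_i=u_{i+1}-u_i$, it contributes $\sum_kq_{ik}d_k$, where
$$q_{ik}=\sum_{j>k}(c_{i+1,j}-c_{ij})\quad(k>i),\qquad q_{ik}=\sum_{j\le k}(c_{ij}-c_{i+1,j})\quad(k<i).$$
All summands are positive. The column sums, including the diagonal, are
$$\sum_iq_{ik}=-\sum_{j\le k}c_{Nj}-\sum_{j>k}c_{1j}\le0 .$$
If $i\ne k$ lie in one block $b$, the summand with $j$ nearest to $i$ has the form $1/(aa')-1/[(a+g_i)(a'+h_i)]$, with $a\le\ell_b$ and $a'+h_i\le\ell'_b$. Hence $q_{ik}\ge h_i/(\ell_b\ell_b'^2)$.

The other terms of $\dot d_i$ are
$$\frac{g_i}{2\sigma^2}-\frac{h_i}{2\tau^2}-(\partial_{i+1}\Phi-\partial_i\Phi),$$
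which is at most $h_i/2\sigma^2$ when $d_i>0$. Put $D_b^\pm=\sum_{i\in b}(d_i)_\pm$. Summing over the $i$ with $d_i>0$, and using $h_i\ge d_i$, we find for almost every $t$
$$\frac d{dt}\sum_i(d_i)_+\le-\sum_b\frac{D_b^+D_b^-}{\ell_b\ell_b'^2}+\frac{\mu_N-\mu_1}{2\sigma^2}.$$
We have $\sum_i(d_i)_+\le\mu_N-\mu_1$, whose mean is $O(\tau\sqrt N)$. Integrate over $[0,\sigma^2]$ and stop at an independent uniform time in this interval. This gives a coupling of the two spectra with
$$\mathbb E\sum_b\frac{D_b^+D_b^-}{\ell_b\ell_b'^2}\le\frac{C\tau\sqrt N}{\sigma^2}.\tag{9}$$

*One length scale.* Let $\sigma=\ell L$ for some $\ell>0$. Choose $O(1)$ values $\tau\asymp\ell\sqrt N/m$ in geometric progression, so that whenever $\ell_b\in[\ell/2,4\ell]$, one of them has $m\Delta_b/\ell_b\in[1,1+\theta]$. Couple each reference spectrum to $\lambda$ as above.

If (8) holds for the matching $\tau$, then $|D_b^+-D_b^-|=|\ell'_b-\ell_b|\le3\theta\ell_b$. If also $\min(D_b^+,D_b^-)\le\theta\ell_b$, then $\sum_{i\in b}|d_i|\le5\theta\ell_b$, and so $\zeta_b\le10\theta$. If instead the minimum is larger, the block contributes at least $c/\ell$ to the sum in (9). Therefore, for every $A$,
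$$\mathbb E\,\#\{b:\ell_b\in[\ell/2,4\ell],\ \zeta_b>10\theta\}\le\frac{Cn}m+\frac{C\ell^2N}{m\sigma^2}\le\frac{Cn}{L^2}.\tag{10}$$

*Concentration.* Return to the hypotheses of the lemma. For $\ell\le\sigma/L$, let $F_\ell=\sum_b\chi(\ell_b/\ell)\varphi(\zeta_b)$, where $\chi$ and $\varphi$ are Lipschitz with values in $[0,1]$. We take $\chi=1$ on $[1,2]$ and $\chi=0$ outside $[1/2,4]$, and $\varphi=0$ below $10\theta$ and $\varphi=1$ above $11\theta$.

Write $\sigma G=\ell LG_1+\sigma'G_2$ with independent GOE matrices, and condition on $G_2$. By (10), the conditional mean of $F_\ell$ is $O(n/L^2)$. As a function of the levels, $F_\ell$ has Euclidean Lipschitz constant $O(\sqrt N/\ell)$. By the Hoffman–Wielandt inequality, its constant as a function of $G_1$ is $O(\sqrt NL)$. Gaussian concentration [22] gives
$$\operatorname{Prob}(F_\ell>nL^{-3/2})\le e^{-cN/L^9}.$$
Put $\eta=\sigma N^{-3}\ge N^{-4}$, and sum over $O(L)$ dyadic values of $\ell$. Outside the exceptional events, only $o(n)$ blocks with $\eta\le\ell_b\le\sigma/L$ violate (7).

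*Extreme lengths.* With probability $1-e^{-cN}$, we have $\|G\|\le3\sqrt N$. The spectrum then has width $O(L)$, so $O(L^2/\sigma)=o(n)$ blocks are longer than $\sigma/L$.

For short blocks, consider the injective map on matrices that keeps the eigenvectors and sends $\lambda_j$ to $\lambda_j+j\eta$. Its Jacobian is at least $\prod_i(1+\eta/g_i)$. It moves the matrix by at most $\sigma N^{-3/2}$ in Hilbert–Schmidt norm, so on $\|G\|\le3\sqrt N$ it lowers the Gaussian density by at most a factor of $2$. The probability that this norm bound holds and more than $N/L$ spacings are below $\eta$ is thus at most $2^{1-N/L}$. Otherwise, only $o(n)$ blocks are shorter than $\eta$.

The failure probabilities add up to less than $e^{-N^{3/4}}$. ∎

*Proof of Theorem 2.* Let $c_k$ be the coloring (a) with $R=10\cdot2^k$. Draw independent GOE matrices $G^{(k)}$, indexed by its $O(4^k)$ colors, and put
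$$W=\sum_{k\ge1}k^64^{-k}W_k,\qquad(W_k)_{xy}=G^{(k)}_{c_k(x),c_k(y)}\,\mathbf 1_{|x-y|\le2^k}.$$
Each $W_k$ is local. The draw is made once for the infinite tiling, and we show that almost every draw works.

On a disc of radius $5\cdot2^k$ about a vertex, $W_k$ has independent Gaussian entries up to symmetry. Its restriction there has norm $O(2^k)$, except with probability $e^{-c4^k}$. There are only $O(4^k)$ different restrictions. Since $W_k$ has range $2^k$, almost surely $\|W_k\|=O(2^k)$, and the series converges in norm. Almost surely the entries of $G^{(k)}$ are $O(\sqrt k)$, which gives the stated decay.

For a regular patch, choose $k$ with $2^{k-1}<\operatorname{diam}P\le2^k$, so that $4^k\asymp N$. All vertices of $P$ have different colors $c_k$. Hence $W_k$ restricts to an exact GOE matrix, independent of the other terms. The patch Hamiltonian has the form $A+\sigma G$ of Lemma 3, with $\|A\|$ almost surely bounded and $\sigma=|\varepsilon|k^64^{-k}\asymp L^6/N$.

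Fix the constants in the definition of regularity. Confine $\varepsilon$ to a compact set avoiding zero, and $H$ to a bounded set in a finite-dimensional space of local operators. Countably many such choices cover all cases. With a total error below $N^{-5}$, we may drop the terms of $W$ beyond the index $12k$ and replace $(H,\varepsilon)$ by a point of a net of size $N^{O(1)}$.

The patch matrix is then specified by the net point, an environment of radius $O(2^{12k})$, and the $O(\sqrt N)$ boundary edges of $P$. For given $N$, there are $e^{O(\sqrt N\log N)}$ possibilities. The sum of the failure probabilities in Lemma 3 therefore converges. The Borel–Cantelli lemma, applied for a countable dense set of smooth $f$ and for $\delta\to0$, proves (1).

Finally, let $P$ be $D_8$-symmetric. The group has four real irreducible representations of dimension $d=1$ and three of dimension $d=2$, all absolutely irreducible. In a basis adapted to them, averaging $G$ over the group replaces it, in each sector, by the mean of $d$ independent diagonal blocks. This is a GOE matrix divided by $\sqrt d$. Each sector has dimension at least $N/16-O(\sqrt N)$, because only $O(\sqrt N)$ vertices lie on mirror lines. The same argument therefore applies to every sector of $H+\varepsilon\overline W$. ∎

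We emphasize that the proofs use little about the octagonal tiling. Apart from the statement on sectors, they need only aperiodicity, linear repetitivity, and an additive map $z$ to $\mathbb Z^2$ that stays within bounded distance of an invertible linear map. For a projection tiling, any two integer coordinates that are independent on the physical plane provide $z$. Theorem 1 and the first part of Theorem 2 thus hold also for the Penrose tiling and for the self-similar dodecagonal projection tilings.

In conclusion, the exact, shape-independent GOE statistics observed in Refs. [7–9] hold rigorously for a dense set of planar quasiperiodic Hamiltonians of finite range. Poisson statistics, and those of any other spacing process, are dense as well. The Hamiltonians of Theorem 1 have only strictly confined eigenstates, so GOE statistics in the sense of (1) and (2) do not imply extended or multifractal states. Their range depends on $\varepsilon$, and their levels form narrow clusters, for which local unfolding is the appropriate one. With the tail of Theorem 2, GOE statistics hold at every nonzero coupling and survive every local change of the Hamiltonian. Neither theorem determines the LSD of $H_0$ itself. Theorem 1 shows that a proof for $H_0$ must use a property that arbitrarily small perturbations can destroy.

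---

[1] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[2] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[3] B. Landon and H.-T. Yau, arXiv:1504.03605; L. Erdős and K. Schnelli, arXiv:1504.00650.

[4] J. Fan, F. Yang, and J. Yin, arXiv:2604.12248; *Delocalization and Bulk Universality for Finite-Volume Anderson Models at Weak Disorder*, arXiv:2612.36895.

[5] M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge University Press, 2013).

[6] F. Piéchon and A. Jagannathan, Phys. Rev. B **51**, 179 (1995).

[7] J. X. Zhong, U. Grimm, R. A. Römer, and M. Schreiber, Phys. Rev. Lett. **80**, 3996 (1998).

[8] M. Schreiber, U. Grimm, R. A. Römer, and J. X. Zhong, Comput. Phys. Commun. **121–122**, 499 (1999).

[9] U. Grimm and R. A. Römer, arXiv:2107.07817.

[10] B. Solomyak, Discrete Comput. Geom. **20**, 265 (1998); J. C. Lagarias and P. A. B. Pleasants, Ergodic Theory Dynam. Systems **23**, 831 (2003).

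[11] J. Kellendonk, Rev. Math. Phys. **7**, 1133 (1995).

[12] M. Pimsner and D. Voiculescu, J. Operator Theory **4**, 93 (1980). For the real case, see H. Schröder, *K-Theory for Real C\*-Algebras and Applications* (Longman, Harlow, 1993).

[13] N. C. Phillips, Commun. Math. Phys. **256**, 1 (2005).

[14] A. Bols, arXiv:2610.08278.

[15] K. R. Davidson, Math. Scand. **56**, 222 (1985).

[16] W. Craig, Commun. Math. Phys. **88**, 113 (1983); J. Pöschel, *ibid.* **88**, 447 (1983).

[17] P. Bourgade, L. Erdős, H.-T. Yau, and J. Yin, Commun. Pure Appl. Math. **69**, 1815 (2016).

[18] A. Aggarwal and J. Huang, arXiv:2308.11908.

[19] T. M. Liggett, Ann. Probab. **4**, 339 (1976).

[20] L. Erdős and H.-T. Yau, J. Eur. Math. Soc. **17**, 1927 (2015).

[21] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976). On log-concavity of spacings, see also S. G. G. Johnston, arXiv:2601.04869.

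[22] G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Secs. 2.3 and 4.3.
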